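# Necessary and sufficient conditions for linear light cones in disordered quantum spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when random coupling strengths are compatible with a linear Lieb–Robinson light cone. For a nearest-neighbour chain with arbitrary coupling bounds $J_l$, we show that the shortest time in which a signal can cross $r$ links is $\sum_{l\le r}J_l^{-1}$, up to universal factors. For i.i.d. couplings, ballistic propagation is therefore possible if and only if $\mathbb E J_1^{-1}<\infty$. This settles the marginal case left open by Baldwin, Ehrenberg, Guo and Gorshkov [8]. On $\mathbb Z^d$ we consider couplings $\xi_{xy}|x-y|^{-\alpha}$ with $\alpha>2d+1$ and i.i.d. $\xi_{xy}\ge0$. We prove that the light cone is linear if and only if $\int_1^\infty \big(s^{2d/(\alpha-1)}\mathbb P(\xi>s)\big)^{2/(d+1)}\,ds/s<\infty$. We also find the order of the signalling time for a range of Pareto tails, and prove a linear light cone for spins at Poisson positions.

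## 1 Introduction

Lieb–Robinson bounds are a basic tool of quantum many-body theory. In their original form [1], they state that bounded finite-range interactions confine the influence of a local perturbation to a linear light cone, up to exponentially small errors. They are used to study ground state correlations, phases of matter and quantum simulation; see [2] for a review.

An important question is how far the assumptions on the interactions can be relaxed. For couplings bounded by $|x-y|^{-\alpha}$ on $\mathbb Z^d$, a logarithmic light cone was obtained in [3] and a polynomial one in [4]. A linear light cone was proved for $d=1$, $\alpha>3$ by Chen and Lucas [5], and for all $d$ and $\alpha>2d+1$ by Kuwahara and Saito [6], who also showed that it can fail for $\alpha<2d+1$. The range $2d<\alpha<2d+1$ was treated in [7]. All these results bound the couplings uniformly in space.

In this paper the coupling strengths are random. The closest earlier work is that of Baldwin, Ehrenberg, Guo and Gorshkov [8], on chains whose links satisfy $\mathbb P(J\le s)\sim\mu_0s^\nu$ as $s\to0$. They proved that the optimal dynamical exponent is $\max\{1,1/\nu\}$, as predicted in [9]. At $\nu=1$ they left open whether some Hamiltonian can reach a subsequence of sites ballistically. Strong on-site disorder is studied in [10, 11], and an inhomogeneous light cone for a single particle in [12]. Ergodic random interactions are considered in [13], assuming that the usual interaction norm is almost surely finite. This excludes unbounded i.i.d. couplings, for which we know of no earlier criterion.

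Informally, our two main results read as follows.

*In a chain, signalling across $r$ links takes time of order $\sum_{l\le r}1/J_l$, whatever the $J_l$ are. On $\mathbb Z^d$, with couplings $\xi_{xy}|x-y|^{-\alpha}$ and $\alpha>2d+1$, the light cone is linear if and only if*
$$\int_1^\infty\big(s^{\beta_c}\,\mathbb P(\xi>s)\big)^{\theta}\,\frac{ds}{s}<\infty,\qquad \beta_c:=\frac{2d}{\alpha-1},\quad \theta:=\frac2{d+1}.\tag{1.1}$$

Precise statements are in Theorems 2.1 and 2.4. The first gives a negative answer to the question of [8]. In the second we have $\beta_c<1$, so the couplings may have infinite mean. For $d=1$, condition (1.1) says that $\mathbb E\xi^{\beta_c}<\infty$. For $d\ge2$ it is strictly stronger: the tail $s^{-\beta_c}(\log s)^{-\gamma}$ satisfies (1.1) exactly when $\gamma>(d+1)/2$. The power $\beta_c$ agrees with the threshold found by Chatterjee and Dey [14] for long-range first-passage percolation.

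The upper bounds rest on one quantity, the cost of isolating a set of sites by switching off interactions. It dominates the commutator and is subadditive with constant one. It also lets us remove an arbitrarily strong coupling for no more than the cost of isolating its support. We then split each coupling at a cutoff depending on its range. A large coupling is charged only its probability, and a small one its truncated mean. This gives closed inequalities for the mean cost, which we solve by induction on the range. For the lower bounds, we move a qubit along a path that collects strong bonds on all scales.

Several ingredients have precedents. Removing terms by Duhamel's formula underlies [8, 15], and ranges are added one at a time in [5, 6, 7]. A cutoff on large entries combined with entrywise replacement is used for the sharp tail criteria for random matrices in [16, 17]. Multi-scale paths that trade a detour against a gain appear in last passage percolation [18, 19].

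Section 2 defines the model and states the results. Section 3 collects the tools, from which the results are derived in Section 4. The tools are proved in Sections 5 and 6 and in Appendix A.

**Remark 1.1.** As in [8], optimality refers to all time-dependent Hamiltonians with the given coupling bounds. A particular Hamiltonian may be much slower. We do not treat disorder with $\alpha\le2d+1$, and we do not find the signalling time for tail indices $\beta\le2d/\alpha$.

**Conventions.** The letters $C,c$ denote positive constants that may change from line to line. We write $|x|$ for the Euclidean norm, $|Z|$ for cardinality, $\|A\|$ for the operator norm, and $\ell_k:=2^k$. Diameters are Euclidean, $\wedge$ and $\vee$ denote minimum and maximum, and $\inf\emptyset=\infty$.

## 2 Definitions and Main Results

### 2.1 Spin systems with general couplings

A family of *couplings* assigns a number $J_Z\in[0,\infty]$ to each finite $Z\subset\mathbb Z^d$ with $|Z|\ge2$. Let $\Lambda\subset\mathbb Z^d$ be finite, with a Hilbert space of arbitrary finite dimension at each site. Let $\mathcal A_S$ be the algebra of operators supported in $S\cap\Lambda$. A Hamiltonian
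$$H(s)=\sum_{x\in\Lambda}h_x(s)+\sum_{Z\subset\Lambda,\ |Z|\ge 2}h_Z(s),\qquad h_x(s)\in\mathcal A_{\{x\}},\quad h_Z(s)\in\mathcal A_Z,$$
is *admissible* if its terms are self-adjoint, bounded and piecewise continuous, and $\|h_Z(s)\|\le J_Z$. The sizes of the on-site terms are unrestricted. With $U(t,s)$ the propagator, put
$$\mathcal C(X,Y;t):=\sup\tfrac12\big\|[A,\,U(t,0)^*BU(t,0)]\big\|.$$
The supremum is over $\Lambda$, the local dimensions, admissible $H$, and $A\in\mathcal A_X$, $B\in\mathcal A_Y$ of norm at most one. This quantity lies in $[0,1]$ and is non-decreasing in $X$, $Y$, $t$ and $J$. For integers $r\ge1$ we define
$$\mathcal C(r,t):=\mathcal C(\{0\},\{y:|y|_\infty\ge r\};t),\qquad t_*(r):=\inf\{t:\mathcal C(r,t)\ge1/2\}.$$
We call $t_*(r)$ the *signalling time*.

A *chain* is the case $d=1$ with $J_{\{l-1,l\}}=J_l\in(0,\infty)$ and all other couplings zero. For a chain we put $\mathcal C^+(r,t):=\mathcal C(\{x\le0\},\{y\ge r\};t)$ and define $t_*^+(r)$ accordingly.

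### 2.2 Main results

**Theorem 2.1 (Weak links).** *For any chain, let $\Sigma_r:=\sum_{l=1}^rJ_l^{-1}$ and $J_*:=\min_{1\le l\le r}J_l$. Then*
$$\mathcal C^+(r,t)\le(1\wedge8eJ_*t)\,\exp\big(-J_*(\Sigma_r-8et)\big)\tag{2.1}$$
*for all $t>0$, and*
$$\frac{\Sigma_r}{32e}\le t_*^+(r)\le\frac\pi2\,\Sigma_r.\tag{2.2}$$

**Corollary 2.2.** *Let $(J_l)$ be stationary and ergodic. If $\mathbb EJ_1^{-1}<\infty$, then almost surely $t^+_*(r)$ is of order $r$. If $\mathbb EJ_1^{-1}=\infty$, then for every $v>0$ there is $a>0$ such that, almost surely, for all large $r$ and all $t$,*
$$\mathcal C^+(r,t)\le e^{-a(r-vt)}.$$

In the marginal case $\mathbb P(J_1\le s)\sim\mu_0s$ of [8], no Hamiltonian is therefore ballistic along any subsequence of sites. For i.i.d. links in this case, the weak law of large numbers gives $\Sigma_r/(r\log r)\to\mu_0$ in probability. Hence the signalling time has order $r\log r$.

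**Assumption 2.3.** Let $\alpha>2d+1$. Let $J_{\{x,y\}}=\xi_{xy}|x-y|^{-\alpha}$, where the $\xi_{xy}$ are independent copies of a random variable $\xi\in[0,\infty)$, and let $J_Z=0$ for $|Z|\ge3$.

**Theorem 2.4 (Strong links).** *Suppose Assumption 2.3 holds.*

- **Sufficient condition.** *If (1.1) holds, there is a deterministic $v<\infty$ such that $\mathcal C(r,r/v)\to0$ almost surely.*
- **Necessary condition.** *If (1.1) fails, then almost surely, for every $v<\infty$, we have $\mathcal C(r,r/v)=1$ for all large $r$.*

**Theorem 2.5 (Pareto tails).** *Suppose Assumption 2.3 holds, and $cs^{-\beta}\le\mathbb P(\xi>s)\le Cs^{-\beta}$ for $s\ge1$, where $\beta>2d/\alpha$. Put*
$$g(r):=\begin{cases}r,&\beta>\beta_c,\\ r(\log r)^{-(d+1)/(2\beta)},&\beta=\beta_c,\\ r^{\alpha-2d/\beta},&\beta<\beta_c.\end{cases}$$
*Then $\lim_{A\to\infty}\limsup_{r\to\infty}\mathbb P\big(t_*(r)/g(r)\notin[A^{-1},A]\big)=0$.*

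Our last result concerns positional disorder. Place spins at the points of a unit-intensity Poisson process in $\mathbb R^d$. Allow arbitrary on-site terms, and pair interactions with $\|h_{ab}(s)\|\le|a-b|^{-\alpha}$. Regard the spins in the cell $x+[-\frac12,\frac12)^d$ as one site $x$, and define $\mathcal C(r,t)$ as the supremum over these Hamiltonians.

**Theorem 2.6 (Poisson positions).** *If $\alpha>2d+1$, there is a deterministic $v<\infty$ such that $\mathcal C(r,r/v)\to0$ almost surely.*

This covers van der Waals interactions ($\alpha=6$) in dimensions one and two, with no minimal distance between spins.

## 3 Basic notations and tools

### 3.1 Notations

Fix a finite $\Lambda$, a target $Y\subset\Lambda$, a time $t>0$, and finite couplings. A *schedule* $\sigma$ assigns a time $\sigma_Z\in[0,t]$ to each $Z\subset\Lambda$ with $|Z|\ge2$. Schedules are ordered coordinatewise. An admissible $H$ *obeys* $\sigma$ if $h_Z(s)=0$ for $s\ge\sigma_Z$.

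Write $B_H(s):=U(t,s)^*BU(t,s)$, and for $S\subset\Lambda$ and $s\in[0,t]$ put
$$D_\sigma(S,s):=\sup\tfrac12\|[A,B_H(s')]\|.$$
The supremum is over the local dimensions, $H$ obeying $\sigma$, $s'\in[s,t]$, and $A\in\mathcal A_S$, $B\in\mathcal A_Y$ of norm at most one.

**Definition 3.1 (Cost of isolation).** For schedules $\rho\le\sigma$ let
$$\operatorname{cost}(\sigma,\rho):=2\sum_ZJ_Z\int_{\rho_Z}^{\sigma_Z}D_\rho(Z,s)\,ds.$$
We say that $\rho$ *isolates* $(S,s)$ if $S\cap Y=\emptyset$ and $\rho_Z\le s$ for every $Z$ meeting $S$. Define
$$\kappa_\sigma(S,s):=1\wedge\inf\{\operatorname{cost}(\sigma,\rho):\rho\le\sigma,\ \rho\text{ isolates }(S,s)\}.$$

For random couplings, let $\mathcal E_k$, $k\ge0$, be the family of sets $Z$ with $\ell_{k-1}<\operatorname{diam}Z\le\ell_k$, and put
$$p_k(v):=\ell_k^d\,\sup_{u\in\mathbb Z^d}\ \sum_{Z\in\mathcal E_k,\ Z\ni u}|Z|\;\mathbb E\big[1\wedge(\ell_kJ_Z/v)\big].\tag{3.1}$$

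Under Assumption 2.3, call an edge $\{x,y\}$ *odd* or *even* according to the parity of the coordinate sum of $x-y$. For $0\le\ell\le\infty$, let $\tau_\ell(x,y)$ be the infimum of $\sum_eJ_e^{-1}$ over paths from $x$ to $y$ that use odd edges of any length and even edges of length at most $\ell$. We call $(\gamma,\ell)$ *attainable* if
$$\mathbb E\tau_\ell(x,y)\le\gamma(|x-y|+\ell)\quad\text{for all }x,y\in\mathbb Z^d.$$

### 3.2 Main tools

**Lemma 3.2.** *The cost of isolation has the following properties.*

1. *$D_\sigma(S,s)\le\kappa_\sigma(S,s)$. If $\rho$ isolates $(S,s)$, then $D_\rho(S,s')=\kappa_\rho(S,s')=0$ for $s'\ge s$.*
2. *$\kappa_\sigma(S,s)$ is non-decreasing in $\sigma$ and $S$, non-increasing in $s$, and subadditive in $S$.*
3. *$\kappa_\sigma(S,s)$ is a Borel function of $J$. It does not depend on $J_Z$ if $\sigma_Z\le s$.*
4. *$\kappa_\sigma(S,s)\le\kappa_\rho(S,s)+\operatorname{cost}(\sigma,\rho)$ for $\rho\le\sigma$.*
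5. *If $\sigma^-$ is obtained from $\sigma$ by replacing one entry $\sigma_Z$ by $\sigma_Z\wedge s_1$, where $s_1\in[0,t]$, then*
$$\kappa_\sigma(S,s)\le\kappa_{\sigma^-}(S,s)+\min\Big\{\kappa_{\sigma^-}(Z,s_1),\ 2J_Z\int_{s_1}^t\kappa_{\sigma^-}(Z,s')\,ds'\Big\}.$$

**Theorem 3.3 (Averaged bound).** *There are $c_0\in(0,1)$ and $C$, depending only on $d$, with the following property. Let the $J_Z\in[0,\infty]$ be independent, let $r=2^K$ with $K\ge1$, and let $v>0$. If $\sum_{k=0}^Kp_k(v)^\theta\le c_0$, then*
$$\mathbb E\,\mathcal C\Big(r,\frac r{2v}\Big)\le C\sum_{k=0}^K\Big(\frac{\ell_k}r\Big)^dp_k(v)+Cr^d\sup_u\sum_{Z\ni u,\ \operatorname{diam}Z>r}\mathbb E\big[1\wedge(rJ_Z/v)\big].\tag{3.2}$$

**Corollary 3.4.** *If the $J_Z$ are independent and $\sum_{k\ge0}p_k(v)^\theta\le c_0$, then $\mathcal C(r,r/(4v))\to0$ almost surely.*

*Proof.* The right side of (3.2) is at most $C\sum_{k\ge0}2^{-d|k-K|}p_k(v)$. This is summable in $K$, since $\sum_kp_k(v)<\infty$. Hence $\mathcal C(2^K,2^K/(2v))\to0$ almost surely. For $2^K\le r<2^{K+1}$, this quantity dominates $\mathcal C(r,r/(4v))$. ∎

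**Lemma 3.5 (Shortcuts).** *Suppose Assumption 2.3 holds and $\mathbb P(\xi>0)>0$.*

*(a) There is $\gamma_0\in(0,\infty)$ such that $\mathbb E\tau_0(x,y)\le\gamma_0|x-y|$ for all $x,y$.*

*(b) There are $c_1\in(0,1)$ and $M\ge4$, depending only on $d$, with the following property. If $\ell\ge M$, $(\gamma,\ell/M)$ is attainable, $\epsilon\in[0,1]$, and*
$$\ell^{2d}\,\mathbb P(\xi>M\ell^{\alpha-1}/\gamma)\ge\epsilon^{1/\theta},$$
*then $((1-c_1\epsilon)\gamma,\ell)$ is attainable.*

Finally, we use the transfer protocol of [8]. On qubits, the term $J_e\,\mathrm{SWAP}$ exchanges the two ends of $e$ in time $\pi/(2J_e)$. Apply these terms successively along a path $\Pi$ from $X$ to $Y$, and take $A,B$ to be different Pauli matrices at its ends. This gives
$$\mathcal C(X,Y;t)=1\quad\text{for }t\ge\frac\pi2\sum_{e\in\Pi}J_e^{-1}.\tag{3.3}$$

## 4 Proof of the main results

### 4.1 Weak links

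*Proof of Theorem 2.1.* We may take $\Lambda$ to be an interval containing $[0,r]$, and $Y=\Lambda\cap[r,\infty)$. For $1\le l\le r+1$ let $L_l:=\Lambda\cap(-\infty,l)$. Put $u_l(\sigma,s):=\kappa_\sigma(L_l,s)$ for $s<t$, and $u_l(\sigma,s):=0$ for $s\ge t$.

Let $l\le r$, and switch off at time $s$ all terms meeting $L_l$. By Lemma 3.2(1), the terms inside $L_l$ cost nothing, and only the link $\{l-1,l\}\subset L_{l+1}$ contributes. Thus
$$u_l(\sigma,s)\le2J_l\int_s^\infty u_{l+1}(\sigma,s')\,ds'.\tag{4.1}$$

For $1\le a\le b\le r+1$ let $\Delta_{ab}:=\sum_{a\le l<b}(8eJ_l)^{-1}$. We claim that, for all $\sigma$ and $s$, and all $\lambda>0$ with $\lambda\ge(8eJ_l)^{-1}$ for $a\le l<b$,
$$u_a(\sigma,s)\le2\sup_{s'\ge s}e^{(s'-s-\Delta_{ab})/\lambda}\,u_b(\sigma,s').\tag{4.2}$$
We use induction on $b-a$, the case $a=b$ being trivial.

Let $l$ be a weakest link with $a\le l<b$. Put $\lambda_0:=(8eJ_l)^{-1}$ and $Q:=\sup_{s'\ge s}e^{s'/\lambda_0}u_b(\sigma,s')$. The induction hypothesis for $(l+1,b)$ and (4.1) give, for $s'\ge s$,
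$$u_l(\sigma,s')\le4J_l(\lambda_0\wedge t)\,Q\,e^{-(s'+\Delta_{l+1,b})/\lambda_0}.$$
Now apply the hypothesis for $(a,l)$. Since $\Delta_{ab}=\Delta_{al}+\lambda_0+\Delta_{l+1,b}$, we obtain, for every $\sigma$,
$$u_a(\sigma,s)\le(1\wedge8eJ_lt)\sup_{s'\ge s}e^{(s'-s-\Delta_{ab})/\lambda_0}\,u_b(\sigma,s').\tag{4.3}$$

It remains to pass from $\lambda_0$ to $\lambda\ge\lambda_0$. Put $s_1:=s+\Delta_{ab}$. If $u_b(\sigma,s_1)=1$, then (4.2) is trivial. Otherwise, for each $\varepsilon>0$ there is $\rho\le\sigma$ such that
$$u_b(\rho,s')=0\ \text{ for }s'\ge s_1,\qquad u_a(\sigma,s)\le u_a(\rho,s)+u_b(\sigma,s_1)+\varepsilon.$$
Indeed, take $\rho=\sigma$ if $s_1\ge t$. If $s_1<t$, take a nearly optimal schedule isolating $(L_b,s_1)$ and use Lemma 3.2(1) and (4).

Apply (4.3) to $\rho$. Only times $s'<s_1$ contribute, and for these $e^{(s'-s_1)/\lambda_0}\le e^{(s'-s_1)/\lambda}$. Also $u_b(\rho,\cdot)\le u_b(\sigma,\cdot)$. Hence both $u_a(\rho,s)$ and $u_b(\sigma,s_1)$ are at most the supremum in (4.2). This proves the claim.

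Taking $a=1$, $b=r+1$, $s=0$ and $\sigma\equiv t$ in (4.3), and using Lemma 3.2(1), we get (2.1). If $16et\le\Sigma_r$, then (2.1) and $xe^{-x/2}\le2/e$ give $\mathcal C^+(r,t)\le16t/\Sigma_r$. Thus $\mathcal C^+(r,t)\le16et/\Sigma_r$ for all $t$. This gives the lower bound in (2.2), and the upper bound follows from (3.3). ∎

*Proof of Corollary 2.2.* The first statement follows from (2.2) and the ergodic theorem. For the second, choose $\eta>0$ with $\mathbb E(J_1\vee\eta)^{-1}\ge16e/v$. Replacing $J_l$ by $J_l\vee\eta$ can only increase $\mathcal C^+$. For the new couplings $J_*\ge\eta$, and almost surely $\Sigma_r\ge8er/v$ for large $r$. For $r\ge vt$, the bound (2.1) gives the claim with $a=8e\eta/v$. For $r<vt$ the claim is trivial. ∎

### 4.2 Strong links

*Proof of the necessary condition in Theorem 2.4.* Let $\gamma_*$ be the infimum of the $\gamma$ for which some $(\gamma,\ell)$ with $\ell<\infty$ is attainable. It is finite by Lemma 3.5(a). Suppose $\gamma_*>0$, and for $j\ge1$ put
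$$\epsilon_j:=1\wedge\Big(M^{2dj}\,\mathbb P\big(\xi>M^{1+j(\alpha-1)}/\gamma_*\big)\Big)^\theta.$$
The tail of $\xi$ is monotone, so the failure of (1.1) implies $\sum_j\epsilon_j=\infty$.

Define $\gamma_j:=(1-c_1\epsilon_j)\gamma_{j-1}$. The pair $(\gamma_0,1)$ is attainable. If $(\gamma_{j-1},M^{j-1})$ is attainable, then $\gamma_{j-1}\ge\gamma_*$, and Lemma 3.5(b) shows that $(\gamma_j,M^j)$ is attainable. But $\gamma_j\to0$, a contradiction.

Hence $\gamma_*=0$, and $\mathbb E\tau_\infty(0,re_1)=o(r)$. By the subadditive ergodic theorem [20], $\tau_\infty(0,re_1)/r\to0$ almost surely. We conclude by (3.3). ∎

*Proof of the sufficient condition.* From (3.1) we have
$$p_k(v)\le C\ell_k^{2d}\,\mathbb E\big[1\wedge(\xi\ell_k^{1-\alpha}/v)\big].\tag{4.4}$$
For $j\in\mathbb Z$ put $a_j:=\ell_j^{2d}\,\mathbb P(\xi>\ell_j^{\alpha-1})$. Condition (1.1) is equivalent to $\sum_{j\in\mathbb Z}a_j^\theta<\infty$. Since
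$$1\wedge(\xi\ell_k^{1-\alpha})\le\sum_{j<k}(\ell_{j+1}/\ell_k)^{\alpha-1}\mathbf 1\{\xi>\ell_j^{\alpha-1}\},$$
we get $p_k(1)\le C\sum_{j<k}2^{-(k-j)(\alpha-1-2d)}a_j$. As $\theta\le1$ and $\alpha>2d+1$, it follows that $\sum_kp_k(1)^\theta<\infty$. By dominated convergence, $\sum_kp_k(v)^\theta\to0$ as $v\to\infty$. Corollary 3.4 completes the proof. ∎

*Proof of Theorem 2.5.* For $\beta>\beta_c$, use Theorem 2.4, Lemma 3.5(a), (3.3) and Markov's inequality. From now on let $\beta\le\beta_c$, and put $\zeta:=2d-(\alpha-1)\beta\ge0$.

*Lower bound.* Since $\beta<1$, we have $\mathbb E[1\wedge\lambda\xi]\le C\lambda^\beta$ for all $\lambda>0$. By (4.4), $p_k(v)\le Cv^{-\beta}\ell_k^\zeta$. Since $\alpha\beta>d$, the last term in (3.2) is at most $Cv^{-\beta}r^\zeta$.

Take $r=2^K$ and $v=Ar/g(r)$. Then $v^{-\beta}=A^{-\beta}r^{-\zeta}$ if $\zeta>0$, and $v^{-\beta}=A^{-\beta}(\log r)^{-1/\theta}$ if $\zeta=0$. In both cases $\sum_{k\le K}p_k(v)^\theta\le CA^{-\beta\theta}$. For large $A$, Theorem 3.3 gives
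$$\mathbb E\,\mathcal C\big(r,g(r)/(2A)\big)\le CA^{-\beta}.$$
Markov's inequality and monotonicity in $r$ give the lower bound on $t_*$.

*Upper bound.* By (3.3) and Markov's inequality, it suffices to show $\mathbb E\tau_\infty(0,re_1)\le Cg(r)$.

Suppose first that $\beta=\beta_c$. For $\gamma\le\gamma_0$ and every $\ell\ge M$, the hypothesis on $\epsilon$ in Lemma 3.5(b) holds with $\epsilon=c\gamma^{\beta\theta}$. So $(\gamma_j,M^j)$ is attainable, where $\gamma_j=\gamma_{j-1}(1-c\gamma_{j-1}^{\beta\theta})$. This recursion gives $\gamma_j\le Cj^{-1/(\beta\theta)}$. Now choose $j$ with $M^j\le r<M^{j+1}$.

For $\beta<\beta_c$ we use a binary construction, as in [14]. Let $\eta:=\alpha-2d/\beta\in(0,1)$, and fix $\delta\in(0,1/4)$ with $2\delta^\eta<1$. For real $r>0$ put $F(r):=\sup_{|x-y|\le r}\mathbb E\tau_{2r}(x,y)$.

Let $r$ be large and $4\delta r<|x-y|\le r$. There are at least $cr^{2d}$ edges joining points of $2\mathbb Z^d$ within distance $\delta r$ of $x$ and of $y$ respectively. These edges are even, with lengths in $(2\delta r,2r]$, so they are independent of $\tau_{2\delta r}$. Their largest weight $\xi_{\max}$ satisfies $\mathbb P(\xi_{\max}\le s)\le\exp(-cr^{2d}s^{-\beta})$ for $s\ge1$. Hence $\mathbb E[\xi_{\max}^{-1};\,\xi_{\max}>1]\le Cr^{-2d/\beta}$.

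Use the maximizing edge if $\xi_{\max}>1$, and only odd edges otherwise. This gives $\mathbb E\tau_{2r}(x,y)\le2F(\delta r)+Cr^\eta$. Therefore
$$F(r)\le\max\{F(4\delta r),\ 2F(\delta r)+Cr^\eta\}$$
for large $r$. Since also $F(r)\le\gamma_0r$, induction gives $F(r)\le Cr^\eta$. ∎

*Proof of Theorem 2.6.* Fix $\alpha'\in(2d+1,\alpha)$, put $\delta:=(\alpha-\alpha')/2$, and let $\eta>0$ be small. Let $n_x$ be the number of spins in cell $x$. Set $R_x:=0$ if $n_x\le1/\eta$ and no spin of the cell is within $\eta$ of its boundary. Otherwise set $R_x:=\lceil n_x^{1/\delta}\rceil$. The $R_x$ are i.i.d. Their tails decay faster than any power, uniformly in $\eta$, and $\mathbb P(R_0\ge1)\to0$ as $\eta\to0$.

Let $Q(x,j):=\{y\in\mathbb Z^d:|y-x|_\infty\le j\}$. If $|x-y|_\infty>R_x\vee R_y$, then $n_x,n_y\le\eta^{-1}|x-y|^\delta$, and spins in the two cells are at distance at least $c\eta|x-y|$. The total interaction between these cells is then at most $C_\eta|x-y|^{-\alpha'}$. Any other pair of distinct cells lies in some $Q(x,R_x)$ with $R_x\ge1$. Thus our Hamiltonians are admissible for the couplings
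$$J_{\{x,y\}}=C_\eta|x-y|^{-\alpha'},\qquad J_{Q(x,R_x)}=\infty\quad(R_x\ge1).$$

Let $\pi_j:=\mathbb P(R_0=j)$. Take independent Bernoulli variables $\chi_{x,j}$, $j\ge1$, with means $\pi_j/(1-\sum_{1\le i<j}\pi_i)\le2\pi_j$. The first $j$ with $\chi_{x,j}=1$, or $0$ if there is none, has the law of $R_x$. So the couplings above are stochastically dominated by the independent family with the same pair couplings and with $J_{Q(x,j)}=\infty$ whenever $\chi_{x,j}=1$. For this family,
$$p_k(v)\le C_\eta v^{-1}\ell_k^{2d+1-\alpha'}+C\ell_k^{3d}\,\mathbb P(R_0>c\ell_k).$$
Choosing first $\eta$ small and then $v$ large, we can apply Corollary 3.4. ∎

## 5 Proof of Lemma 3.2

For two Hamiltonians $H,H'$, differentiate $U_H(s',s)^*B_{H'}(s')U_H(s',s)$ in $s'$. This gives
$$\|B_H(s)-B_{H'}(s)\|\le\int_s^t\big\|[H(s')-H'(s'),B_{H'}(s')]\big\|\,ds'.\tag{5.1}$$

A Hamiltonian obeying $\rho$ also obeys every $\sigma\ge\rho$, so $D_\sigma$ is non-decreasing in $\sigma$. Splitting and comparing the intervals of integration, we obtain
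$$\operatorname{cost}(\sigma,\rho')\le\operatorname{cost}(\sigma,\rho)+\operatorname{cost}(\rho,\rho')\qquad(\rho'\le\rho\le\sigma),\tag{5.2}$$
$$\operatorname{cost}(\sigma',\sigma'\wedge\rho)\le\operatorname{cost}(\sigma,\rho)\qquad(\sigma',\rho\le\sigma).\tag{5.3}$$

*Part (1).* Let $\rho$ isolate $(S,s)$, and let $H'$ obey $\rho$. After time $s$ the dynamics factorizes between $S$ and its complement, which contains $Y$. So $B_{H'}(s')$ commutes with $\mathcal A_S$ for $s'\ge s$, and $D_\rho(S,s')=0$. Also $\kappa_\rho(S,s')\le\operatorname{cost}(\rho,\rho)=0$.

Now let $H$ obey $\sigma\ge\rho$, and obtain $H'$ by switching off each $h_Z$ at time $\rho_Z$. By (5.1), $\|B_H(s')-B_{H'}(s')\|\le\operatorname{cost}(\sigma,\rho)$. Hence $D_\sigma(S,s)\le\operatorname{cost}(\sigma,\rho)$. Since $D_\sigma\le1$, this proves $D_\sigma\le\kappa_\sigma$.

*Part (2).* Monotonicity in $S$ and $s$ is clear, and monotonicity in $\sigma$ follows from (5.3). If $\rho$ and $\rho'$ isolate $(S,s)$ and $(S',s)$, then $\rho\wedge\rho'$ isolates $(S\cup S',s)$. By (5.2) and (5.3),
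$$\operatorname{cost}(\sigma,\rho\wedge\rho')\le\operatorname{cost}(\sigma,\rho)+\operatorname{cost}(\sigma,\rho').$$
This proves subadditivity.

*Part (3).* By rescaling the terms of $H$ and using (5.1), we see that $D_\rho$ is Lipschitz in $J$. So $\kappa_\sigma$ is an infimum of continuous functions, and hence Borel. The same argument shows that $\mathcal C(X,Y;t)$ is a Borel function of $J$.

In Definition 3.1, we may replace $\rho$ by $\rho\vee(\sigma\wedge s)$. This preserves isolation and does not change which terms act after time $s$, so it does not increase the cost. The new cost involves only times after $s$. It therefore involves no $J_Z$ with $\sigma_Z\le s$.

*Part (4).* This follows from (5.2).

*Part (5).* We may assume $\sigma_Z>s_1$. The bound with the second term of the minimum follows from parts (4) and (1) with $\rho=\sigma^-$.

For the first term we may assume $\kappa_{\sigma^-}(Z,s_1)<1$. Let $\rho\le\sigma^-$ isolate $(Z,s_1)$. Then $D_\rho(Z,s')=0$ for $s'\ge s_1$, so $\operatorname{cost}(\sigma,\rho)=\operatorname{cost}(\sigma^-,\rho)$. Parts (4) and (2) give
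$$\kappa_\sigma(S,s)\le\kappa_{\sigma^-}(S,s)+\operatorname{cost}(\sigma^-,\rho).$$
Take the infimum over $\rho$. ∎

## 6 Proof of Theorem 3.3

Rescale time so that $v=1$, and write $p_k:=p_k(1)$ and $N:=r/2$. By monotone convergence, we may assume that $\Lambda\ni0$ is a fixed finite set and that the couplings are bounded. Take $t=N$ and $Y=\Lambda\cap\{|y|_\infty\ge r\}$.

In this section, all sets $Z$ lie in $\Lambda$, all schedules are deterministic and integer-valued, and constants depend only on $d$. Functions on $\Omega:=\Lambda\times\{0,\dots,N-1\}$ are extended by zero to times $n\ge N$.

### 6.1 Averaging over the couplings

On $\Omega$ define $f_\sigma(x,n):=\mathbb E\kappa_\sigma(\{x\},n)\in[0,1]$. For a function $g$ on $\Omega$ put
$$(\mathcal S_kg)(u,n):=g(u,n)+\frac2{\ell_k}\sum_{m\ge n}g(u,m).$$
For $Z\in\mathcal E_k$ let $q_Z:=\mathbb E[1\wedge\ell_kJ_Z]$, and define
$$w_\sigma(Z,n):=\mathbf 1\{n<\sigma_Z\}\times\begin{cases}q_Z\sum_{u\in Z}(\mathcal S_kf_\sigma)(u,n),&k\le K,\\ \mathbb E[1\wedge rJ_Z],&k>K.\end{cases}$$
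This is non-increasing in $n$ and non-decreasing in $\sigma$.

**Lemma 6.1.** *If $\rho\le\sigma$, then $f_\sigma\le f_\rho+\sum_Zw_\sigma(Z,\rho_Z)$ on $\Omega$.*

*Proof.* Lower the entries one at a time. By monotonicity of $w_\sigma$ in $\sigma$, it suffices to treat one $Z\in\mathcal E_k$, with $\rho_Z=n<\sigma_Z$. Apply Lemma 3.2(5) with $s_1=n$. For $k>K$, bound the minimum by $1\wedge2NJ_Z$.

For $k\le K$, use the first term of the minimum when $J_Z>1/\ell_k$, and the second otherwise. By Lemma 3.2(3), $\kappa_\rho(Z,m)$ is independent of $J_Z$ for $m\ge n$. So the expectation of the minimum is at most
$$\mathbb P(J_Z>1/\ell_k)\,\mathbb E\kappa_\rho(Z,n)+2\,\mathbb E[J_Z;J_Z\le1/\ell_k]\sum_{m=n}^{N-1}\mathbb E\kappa_\rho(Z,m).$$
The two coefficients are at most $q_Z$ and $2q_Z/\ell_k$. By Lemma 3.2(2), $\mathbb E\kappa_\rho(Z,m)\le\sum_{u\in Z}f_\sigma(u,m)$. ∎

### 6.2 A contraction estimate

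For non-negative sequences $\gamma,w$, with the convention $\gamma(-1)=0$, put
$$\langle\gamma,w\rangle:=\sum_{m\ge0}\gamma(m)\big(w(m)-w(m+1)\big)=\sum_{m\ge0}\big(\gamma(m)-\gamma(m-1)\big)w(m).\tag{6.1}$$
Below, either $w$ has finite support, or $\gamma$ is bounded and $w$ is summable. The pairing is monotone in $\gamma$ when $w$ is non-increasing. It is monotone in $w$ when $\gamma$ is non-decreasing.

Let $\epsilon_0,\dots,\epsilon_K\ge0$ have sum at most $1/2$. Define speeds $v_{-1}:=1/2$ and $v_k:=v_{k-1}+\epsilon_k\le1$. For a nonempty closed convex set $W\subset\mathbb R^d$, an integer $m\ge0$ and $-1\le k\le K$, define on $\Omega$
$$\psi_k^{W,m}(x,n):=\mathbf 1\{m\ge n\}\exp\frac{v_k(m-n)-\operatorname{dist}(x,W)}{\ell_k}.$$
Let $Y_1,\dots,Y_{2d}$ be the half-spaces $\{\pm y_i\ge r\}$, and set
$$\Psi_k:=\sum_{i=1}^{2d}\psi_k^{Y_i,N},\qquad\phi_k^{Z,m}:=\sum_{u\in Z}\psi_k^{\{u\},m},\qquad\Gamma_k^{Z,m}:=1\wedge16\phi_k^{Z,m}.$$
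Both $\phi_k^{Z,m}$ and $\Gamma_k^{Z,m}$ are non-decreasing in $m$. Since $1\wedge a\le\sqrt a$ and $(\psi_{k-1}^{W,m})^{1/2}\le\psi_k^{W,m}$, we have
$$\Gamma_{k-1}^{Z,m}\le4\phi_k^{Z,m},\qquad1\wedge16\Psi_{k-1}\le4\Psi_k.\tag{6.2}$$

For $0\le k\le K$, define a linear, order-preserving operator on functions on $\Omega$ by
$$(\mathcal K_kg)(x,n):=2\sum_{Z\in\mathcal E_k}q_Z\sum_{u\in Z}\big\langle\Gamma_{k-1}^{Z,\cdot}(x,n),\,(\mathcal S_kg)(u,\cdot)\big\rangle.$$

**Lemma 6.2.** *There is $C_1\ge1$, depending only on $d$, such that for all $W$ and $m'$,*
$$\mathcal K_k\psi_k^{W,m'}\le C_1p_k\big(\epsilon_k\vee(\ell_k/r)\big)^{-1/\theta}\,\psi_k^{W,m'}.$$

*Proof.* Write $g:=\psi_k^{W,m'}$, $\ell:=\ell_k$, $\epsilon:=\epsilon_k\vee(\ell/r)\le1$ and $\bar v:=v_{k-1}+\epsilon\in[\frac12,2]$. Fix $(x,n)\in\Omega$. The distance to $W$ is convex and 1-Lipschitz. So there is $\omega$ with $|\omega|\le1$ such that $\operatorname{dist}(x+z,W)\ge\operatorname{dist}(x,W)-\omega\cdot z$ for all $z$.

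For $0\le j<N$ we have $(\bar v-v_k)j/\ell\le1$, and $g$ vanishes from time $N$ on. Hence, for all $j\ge0$ and $x+z\in\Lambda$,
$$g(x+z,n+j)\le e\,g(x,n)\,e^{(\omega\cdot z-\bar vj)/\ell}.$$
Summing a geometric series shows that $\mathcal S_kg$ satisfies the same bound with $7e$ in place of $e$. Moreover, if $x+z\in Z\in\mathcal E_k$, then
$$\Gamma_{k-1}^{Z,n+j}(x,n)\le16e^2|Z|\,e^{-2(|z|-v_{k-1}j)_+/\ell}.$$
Insert the first bound in the second form of (6.1), and then the second bound in the first form. Using $1-e^{-\bar v/\ell}\le2/\ell$ and (3.1), we get
$$(\mathcal K_kg)(x,n)\le\frac{Cp_k\,g(x,n)}{\ell^{d+1}}\sum_{j\ge0}e^{-\epsilon j/\ell}\,I(v_{k-1}j),\qquad I(a):=\sum_{z\in\mathbb Z^d}e^{(\omega\cdot z-a-2(|z|-a)_+)/\ell}.$$

The exponent in $I(a)$ is $3/\ell$-Lipschitz in $z$ and $\ell\ge1$, so the sum is at most $C$ times the corresponding integral. For $|\omega|\le1$, the integral of $e^{s\,\omega\cdot e}$ over unit vectors $e$ is at most $Ce^s(1+s)^{-(d-1)/2}$. Polar coordinates therefore give
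$$I(a)\le C\ell^d\int_0^\infty e^{-|s-a/\ell|}(1+s)^{(d-1)/2}\,ds\le C\ell^d(1+a/\ell)^{(d-1)/2}.$$
Finally, $\ell^{-1}\sum_{j\ge0}e^{-\epsilon j/\ell}(1+j/\ell)^{(d-1)/2}\le C\epsilon^{-(d+1)/2}$, and $(d+1)/2=1/\theta$. ∎

We now choose $\epsilon_k:=(2C_1p_k)^\theta$ and $c_0:=\frac12(2C_1)^{-\theta}$, so that $\sum_k\epsilon_k\le1/2$. For every non-negative linear combination $g$ of functions $\psi_k^{W,m}$, Lemma 6.2 gives
$$\mathcal K_kg\le\tfrac12g,\qquad\mathcal K_kg\le C_1p_k(r/\ell_k)^{1/\theta}g.\tag{6.3}$$

### 6.3 Induction on the range

Define $\Theta_{-1}(x,n):=\mathbf 1\{x\in Y\}$ and $\Theta_k:=1\wedge(\Theta_{k-1}+8\mathcal K_k\Psi_k)$. We have $\Theta_{-1}\le\Psi_{-1}$. By (6.2), (6.3) and induction,
$$\Theta_{k-1}\le4\Psi_k,\qquad\Theta_k\le8\Psi_k\qquad(0\le k\le K).\tag{6.4}$$
Let $\mathcal E_{>k}:=\bigcup_{j>k}\mathcal E_j$.

**Lemma 6.3.** *For $-1\le k\le K$, every schedule $\sigma$ and every $(x,n)\in\Omega$,*
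$$f_\sigma(x,n)\le\Theta_k(x,n)+2\sum_{Z\in\mathcal E_{>k}}\big\langle\Gamma_k^{Z,\cdot}(x,n),\,w_\sigma(Z,\cdot)\big\rangle.\tag{6.5}$$

*Proof.* Let $k=-1$. If $x\in Y$, there is nothing to prove. Otherwise switch off every $Z\ni x$ at time $n$. Lemmas 6.1 and 3.2(1) give $f_\sigma(x,n)\le\sum_{Z\ni x}w_\sigma(Z,n)$. For such $Z$ we have $\Gamma_{-1}^{Z,m}(x,n)=\mathbf 1\{m\ge n\}$, so (6.5) follows.

Now assume (6.5) for $k-1$. We argue in two steps.

*Step 1: summing over the interactions in $\mathcal E_k$.* Put
$$\mathcal R_\sigma(x,n):=\sum_{Z\in\mathcal E_{>k}}\big\langle\phi_k^{Z,\cdot}(x,n),\,w_\sigma(Z,\cdot)\big\rangle.$$
By the first form of (6.1), this is a non-negative combination of functions $\psi_k^{W,m}$. The induction hypothesis and (6.2) give
$$f_\sigma\le\Theta_{k-1}+8\mathcal R_\sigma+\mathcal K_kf_\sigma.$$
Since $\Psi_k>0$ on the finite set $\Omega$, (6.3) implies $\mathcal K_k^if_\sigma\to0$ as $i\to\infty$. Iterating, and using (6.3) and (6.4), we get
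$$f_\sigma\le\Theta_{k-1}+4\sum_{i\ge1}\mathcal K_k^i\Psi_k+16\mathcal R_\sigma\le\Theta_{k-1}+8\mathcal K_k\Psi_k+16\mathcal R_\sigma.$$
As $f_\sigma\le1$, we conclude that for every schedule,
$$f_\sigma\le\Theta_k+16\mathcal R_\sigma.\tag{6.6}$$

*Step 2: removing the longer interactions inside the cone.* Fix $(x,n)$. For $Z\in\mathcal E_{>k}$, let $n_Z$ be the first $m$ with $16\phi_k^{Z,m}(x,n)\ge1$, and put $\rho_Z:=\sigma_Z\wedge n_Z$. Put $\rho_Z:=\sigma_Z$ for all other $Z$. Lemma 6.1 and (6.6) for $\rho$ give
$$f_\sigma(x,n)\le\Theta_k(x,n)+\sum_{Z\in\mathcal E_{>k}}\Big(w_\sigma(Z,n_Z)+\big\langle16\phi_k^{Z,\cdot}(x,n),\,w_\rho(Z,\cdot)\big\rangle\Big).$$

We claim that each of the two terms in parentheses is at most $\langle\Gamma_k^{Z,\cdot}(x,n),w_\sigma(Z,\cdot)\rangle$. For the first, use $\Gamma_k^{Z,m}(x,n)\ge\mathbf 1\{m\ge n_Z\}$. For the second, note that $w_\rho(Z,m)=0$ for $m\ge n_Z$, while $16\phi_k^{Z,m}(x,n)=\Gamma_k^{Z,m}(x,n)$ for $m<n_Z$. So we may replace $16\phi_k$ by $\Gamma_k$, and then use $w_\rho\le w_\sigma$. This proves (6.5). ∎

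*Completion of the proof of Theorem 3.3.* Apply (6.5) with $k=K$, $\sigma\equiv N$ and $(x,n)=(0,0)$. By Lemma 3.2(1), the left side dominates the expectation of $\mathcal C(r,N)$ restricted to the volume $\Lambda$.

We have $\Theta_{-1}(0,0)=0$ and $\Psi_k(0,0)\le2d\,e^{-r/(2\ell_k)}$. By (6.3),
$$\Theta_K(0,0)\le C\sum_{k=0}^Kp_k(r/\ell_k)^{1/\theta}e^{-r/(2\ell_k)}\le C\sum_{k=0}^K(\ell_k/r)^dp_k.$$
For $Z\in\mathcal E_{>K}$, the pairing in (6.5) equals $\Gamma_K^{Z,N-1}(0,0)\,\mathbb E[1\wedge rJ_Z]$. This is at most
$$C\sum_{u\in Z}e^{-|u|/r}\,\mathbb E[1\wedge rJ_Z].$$
Summing over $Z$, and using $\sum_ue^{-|u|/r}\le Cr^d$, gives the second term of (3.2). ∎

## Appendix A. Proof of Lemma 3.5

*Part (a).* Choose $a>0$ with $\mathbb P(\xi>a)>0$. The paths
$$0\to(2j+1)e_1\to2je_1\to e_1,\qquad j\ge1,$$
are edge-disjoint and use only odd edges. The first $j$ for which all three weights exceed $a$ is geometrically distributed. That path takes time at most $3(2j+1)^\alpha/a$. Hence $\mathbb E\tau_0(0,e_1)<\infty$. The same holds in every coordinate direction, and the triangle inequality gives (a).

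*Part (b).* We may assume $\epsilon>0$. Put $L:=4\ell/\epsilon$.

First let $|x-y|\ge L$, and let $e$ be the unit vector from $x$ towards $y$. A *candidate* is an edge $\{u,u'\}$ with $u,u'\in2\mathbb Z^d$ such that
$$u=x+ae+z,\quad z\perp e,\quad\frac L4\le a\le\frac L2,\quad|z|\le\frac{\sqrt{\ell L}}{10},\quad\Big|u'-u-\frac\ell2e\Big|\le\frac\ell8.$$
Candidates are even and have length in $[3\ell/8,5\ell/8]$. They are therefore independent of $\tau_{\ell/M}$, and may be used by $\tau_\ell$.

For $b\ge L/4$ we have $\sqrt{b^2+|z|^2}\le b+\ell/50$. Apply this with $b=a$ and with $b=|x-y|-a-\ell/2$. We get
$$|x-u|+|u'-y|\le|x-y|-\frac\ell2+\frac\ell8+\frac\ell{25}\le|x-y|-\frac\ell4.$$

If $\ell$ exceeds a constant depending only on $d$, the number of candidates is at least
$$cL(\ell L)^{(d-1)/2}\ell^d\ge c\,\ell^{2d}\epsilon^{-1/\theta}.$$
By hypothesis, with probability at least some $c_2=c_2(d)\in(0,1)$, a candidate has weight larger than $M\ell^{\alpha-1}/\gamma$. Such an edge is crossed in time at most $\gamma\ell/M$.

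When such a candidate exists, choose one by a rule depending only on the candidates' weights. Join it to $x$ and $y$ using $\tau_{\ell/M}$. Otherwise use $\tau_{\ell/M}(x,y)$. Independence and attainability give
$$\mathbb E\tau_\ell(x,y)\le\gamma\Big(|x-y|+\frac{3\ell}M-\frac{c_2\ell}4\Big)\le\gamma\Big(|x-y|-\frac{c_2\ell}8\Big),\tag{A.1}$$
provided $M\ge24/c_2$. We also take $M\ge16\sqrt d/c_2$, and large enough for the count above. Set $c_1:=c_2/256$.

Now let $|x-y|\ge2L$. Divide the segment from $x$ to $y$ into $n:=\lfloor|x-y|/(2L)\rfloor$ equal pieces, and move the division points to nearest lattice points. Each piece has length at least $L$, and the total length grows by at most $n\sqrt d\le nc_2\ell/16$. Since $n\ge\epsilon|x-y|/(16\ell)$, summing (A.1) gives
$$\mathbb E\tau_\ell(x,y)\le\gamma\Big(|x-y|-\frac{nc_2\ell}{16}\Big)\le\gamma(1-c_1\epsilon)|x-y|.$$

Finally, if $|x-y|<2L$, then $c_1\epsilon(|x-y|+\ell)\le9c_1\ell\le\ell-\ell/M$. Hence
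$$\mathbb E\tau_\ell(x,y)\le\gamma(|x-y|+\ell/M)\le\gamma(1-c_1\epsilon)(|x-y|+\ell).$$
This proves (b). ∎
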